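\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ext}{\mathrm{ext}}
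\newcommand{\st}{\operatorname{st}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Ellis groups can shrink in elementary extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group definable in a structure $M$ and let $\cE(M)$ be the Ellis group of the flow of external $G$-types over $M$. Under additional hypotheses, $\cE(M)$ is known to be a homomorphic image of a subgroup of $\cE(N)$ for a $*$-elementary extension $N$ of $M$. We show that this fails in general, even for abelian $G$. In our example $M$ is countable and $\cE(M)$ is a non-abelian group of cardinality $2^{2^{\aleph_0}}$, whereas $\cE(N)\cong(\RR/\ZZ)^{\NN}$ for every $\aleph_0$-saturated model $N$. The example is a valued abelian group with a generic two-colouring subject to linear equations coming from Reed--Muller codes. We also show that for a single $G$-algebra and its lift to an ultrapower, an arbitrary finite Ellis group can become trivial.
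\end{abstract}

\tableofcontents

\section{Introduction}

Newelski \cite{New09, New12} proposed the Ellis group as a replacement for the group of generic types outside stable theories. For a group $G$ definable in $M$, it is computed from the flow $S_{\ext,G}(M)$ of ultrafilters on the externally definable subsets of $G(M)$. We denote it by $\cE(M)$. A basic problem, which goes back to these papers and motivates Malinowski's thesis \cite{Mal24}, is how much of $\cE(M)$ survives when $M$ is replaced with a larger model.

In several NIP settings nothing changes. This is so for definably amenable groups \cite{CS18} and for groups definable over $\QQ_p$ or over an o-minimal expansion of the real field \cite{YZ26}; see also \cite{Jag18}. In arbitrary theories the Ellis group may grow with the model, so the question is whether the group of the larger model accounts for that of the smaller one. The introduction of \cite{KNS19} records it as asking for an epimorphism $\cE(N)\to\cE(M)$.

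The known general results concern \emph{$*$-elementary} extensions $M\prec^*N$, which preserve the theory of $M$ expanded by all its externally definable sets. Call a homomorphic image of a subgroup a \emph{subquotient}. Newelski \cite[Theorem 4.1]{New12} proved that $\cE(M)$ is a subquotient of $\cE(N)$ if $S_{\ext,G}(N)$ contains a generic type. Malinowski and Newelski \cite{MN22} proved that $\cE(M)$ embeds into $\cE(N)$ if all minimal ideals of $S_{\ext,G}(N)$ are groups. Malinowski \cite[Section 4]{Mal24} obtained isomorphisms and epimorphisms for certain algebras of sets with nowhere dense boundary. Being a subquotient is the weakest of all these relations. We show that even this relation can fail. Write $\fc=2^{\aleph_0}$ and $\NN=\{1,2,\ldots\}$.

\begin{theorem}\label{thm:main}
There are a complete theory $T$ in a countable language, a $0$-definable abelian group $G$ and a countable model $M\models T$ such that:
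\begin{enumerate}[label=(\roman*)]
\item $\cE(M)$ is non-abelian and has cardinality $2^{\fc}$;
\item $\cE(N)\cong(\RR/\ZZ)^{\NN}$ for every $\aleph_0$-saturated $N\models T$.
\end{enumerate}
In particular, for some $N\succ^*M$ the group $\cE(M)$ is not a subquotient of $\cE(N)$, and $|\cE(N)|<|\cE(M)|$.
\end{theorem}

The cardinality in (i) is the largest possible for a countable model. By \cite{CS18}, the theory $T$ necessarily has the independence property.

Here is the idea. The group $G(M)$ is the union of an increasing sequence of balls. It carries functions $h_m:G\to\FF_2$, where $h_m$ is invariant under larger and larger balls as $m$ grows. Their formal sum resembles a generalized Morse sequence \cite{Kea68}, and it gives rise to $2^{\fc}$ elements of $\cE(M)$ which exchange the two colours. We choose the $h_m$ so that the sum satisfies a uniformly definable system of linear equations. The equations assign to each ball an element of $\FF_2$, its \emph{phase}. In an elementary extension there is a ball larger than all the standard ones, and its phase is constant on every minimal subflow. This makes exchanging the colours impossible. To exclude any other contribution to the Ellis group we take a generic solution of the equations, in the spirit of \cite{CP98, dE21}, and eliminate quantifiers.

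The main steps and further results are:
\begin{itemize}[label=--]
\item quantifier elimination for the generic solution; see Theorem~\ref{thm:qe};
\item a dichotomy for the Ellis groups of all models of $T$; see Theorem~\ref{thm:dich};
\item a pair $M\prec^*N$ in which neither Ellis group is a subquotient of the other; see Corollary~\ref{cor:incomp};
\item the disappearance of an arbitrary finite Ellis group in the local setting of \cite{Mal24}; see Proposition~\ref{prop:local}.
\end{itemize}

Section 2 collects the tools from dynamics and linear algebra. In Section 3 we construct $T$, and in Section 4 we study its Ellis groups.

\section{Preliminaries}

\subsection{Ellis groups and image algebras}

Assume $G$ is an abelian group definable in a model $N$. Let $\cA$ be the algebra of externally definable subsets of $G(N)$, so that $S(\cA)=S_{\ext,G}(N)$. We identify sets with their characteristic functions into the two-element field $\FF_2$. For $p\in S(\cA)$ and $f\in\cA$ put
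\[
(d_pf)(g)=\lim_{x\to p}f(g+x).
\]
The space $S(\cA)$ is a semigroup under an operation $*$ continuous in the first coordinate. If $I$ is a minimal left ideal, or equivalently a minimal subflow, and $u\in I$ is an idempotent, then $uI$ is a group with identity $u$. Its isomorphism type is $\cE(N)$. A set is \emph{generic} if finitely many of its translates cover $G(N)$. The following is due to Newelski; proofs can be found in \cite[Section 2]{Mal24}.

\begin{fact}\label{fact:d}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Each $d_p$ is a Boolean endomorphism of $\cA$ commuting with translations. It determines $p$, and $d_{p*q}=d_p\circ d_q$.
\item If $p\in I$, then every non-empty set in $\Im d_p$ is generic.
\end{enumerate}
\end{fact}

Let $R$ be an ordered $\QQ$-vector space with a distinguished element $1>0$. We write $\TT$ for the interval $[0,1)\subseteq R$ with addition modulo $1$. This is a divisible group containing $\QQ/\ZZ$, and it has a standard part homomorphism $\st:\TT\to\RR/\ZZ$. For a definably amenable NIP group $H$, the natural map from any ideal group $uI$ to $H/H^{00}$ is an isomorphism \cite[Theorem 5.7]{CS18}. We only need the case $H=\TT^m$.

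\begin{fact}\label{fact:torus}
The map $p\mapsto\lim_{x\to p}\st(x)$ restricts to an isomorphism from any ideal group of $S_{\ext,\TT^m}(R)$ onto $(\RR/\ZZ)^m$.
\end{fact}

\subsection{Codes}

Fix primes $3=r_1<r_2<\ldots$ with $r_j>j(j+1)$, and let $Z_j\le\QQ/\ZZ$ be the subgroup of order $2^{r_j}-1$. Modulo any prime divisor of $|Z_j|$, the number $2$ has order $r_j$. Hence the numbers $|Z_j|$ are odd and pairwise coprime, and multiplication by $k$ is bijective on $Z_j$ whenever $0<|k|\le j$. Put
\[
Z_{\le n}=Z_1\oplus\ldots\oplus Z_n,\qquad Z=\bigoplus_{j}Z_j\le\QQ/\ZZ.
\]

\begin{lemma}\label{lem:code}
There are translation invariant subspaces $C_j\le\FF_2^{Z_j}$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\sum_sw(s)=0$ for every $w\in C_j$;
\item any $j$ elements of $C_j$ have a common zero;
\item any $\FF_2$-valued function on at most $j+1$ points of $Z_j$ extends to an element of $C_j$.
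\end{enumerate}
Moreover, $C_1$ consists of all functions with sum $0$.
\end{lemma}

\begin{proof}
We take shortened Reed--Muller codes. Identify $Z_j$ with the multiplicative group of the field with $2^{r_j}$ elements, and regard this field as $\FF_2^{r_j}$. Let $C_j$ consist of the restrictions of polynomials over $\FF_2$ of degree at most $j+1$ which vanish at $0$. It is invariant, since multiplication by a field element is $\FF_2$-linear.

A polynomial of degree less than $r_j$ has sum $0$ over $\FF_2^{r_j}$. This gives (C1). It also shows that $\prod_{i\le j}(1+w_i)$, which equals $1$ at $0$, equals $1$ at some other point. This gives (C2). A product of $j+1$ affine functions separates a given non-zero point from $0$ and $j$ further points, so (C3) holds. Finally, $|Z_1|=7$ and $\dim C_1=6$.
\end{proof}

Elements of the $C_j$ will be called \emph{codewords}. Choose $\theta_j\in C_j$ with $\theta_j(0)=1$, taking for $\theta_1$ the characteristic function of $\{0,\frac17\}$. Define $\theta:Z\to\FF_2$ by $\theta(\sum_js_j)=\prod_j\theta_j(s_j)$, where $s_j\in Z_j$. For every $z\in Z$ the function $s\mapsto\theta(z+s)$ on $Z_j$ is a codeword.

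\subsection{Product tensors}

The next lemma is a weak form of the splitting theorem of Lovitz and Petrov \cite{LP23}. We include a short proof.

\begin{lemma}\label{lem:tensor}
Assume $J$ is finite and $e_t=\bigotimes_{i\in J}e_{t,i}$, $1\le t\le n$, are tensor products of non-zero vectors over $\FF_2$. Assume $\sum_te_t=0$ and no proper non-empty subsum vanishes. Let $J_0$ be the set of those $i$ for which $e_{t,i}$ depends on $t$. Then $|J_0|<n$ and $\sum_t\bigotimes_{i\in J_0}e_{t,i}=0$. Moreover, the set $\{e_{t,i}:t\le n\}$ is linearly dependent for each $i\in J_0$.
\end{lemma}

\begin{proof}
The equality follows by cancelling the constant factors. If $\{e_{t,i}:t\le n\}$ is independent, then grouping the terms by the value of $e_{t,i}$ gives vanishing subsums, so $i\notin J_0$.

Let $J'\subseteq J$ and $i\in J_0\setminus J'$, and put $a_t=\bigotimes_{i'\in J'}e_{t,i'}$ and $b_t=e_{t,i}$. To get $|J_0|<n$, it suffices to show that the vectors $a_t\otimes b_t$ have greater rank than the vectors $a_t$. Suppose not, and choose $X$ so that $(a_t)_{t\in X}$ is a basis of the span of all $a_t$. Then $(a_t\otimes b_t)_{t\in X}$ is independent, hence a basis of the span of all $a_t\otimes b_t$. Expanding $a_r\otimes b_r$ in this basis shows that $a_r$ is a combination of those $a_t$, $t\in X$, for which $b_t=b_r$. So the spaces $\operatorname{span}\{a_t:b_t=b\}$ for distinct $b$ are independent. Grouping the terms by the value of $b_t$ again gives vanishing subsums, a contradiction.
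\end{proof}

\section{Coloured frames}

In this section we define a universal theory and construct a completion of it with quantifier elimination.

\subsection{Basic properties}

\begin{definition}
A \emph{frame} has three sorts: an abelian group $G$, a linear order $\Gamma$ with a least element $0$ and constants $0<c_1<c_2<\ldots$, and an ordered $\QQ$-vector space $R$ with a constant $1>0$. It also has a function $|\cdot|:G\to\Gamma$, a function $\gamma\mapsto s^{\gamma}$ from $\Gamma$ to $G$ for each $s\in Z$, and a function $\pi_m:G\to R$ for each $m\in\NN$. We require that:
\begin{enumerate}[label=(F\arabic*)]
\item $|x|=0$ if and only if $x=0$, and $|x-y|\le\max(|x|,|y|)$;
\item for each $\gamma$ the map $s\mapsto s^{\gamma}$ is a homomorphism $Z\to G$, and $|s^{\gamma}|=\gamma$ for $s\ne0$;
\item $\pi_m$ is a homomorphism $G\to\TT$, with $\pi_m(x)=0$ when $|x|<c_m$ and $\pi_m(s^{\gamma})=s$ when $\gamma\ge c_m$.
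\end{enumerate}
A frame is \emph{short} if the constants $c_m$ are cofinal in $\Gamma$, and \emph{long} otherwise.
\end{definition}

The cosets of the subgroup $G_{\gamma}=\{x:|x|\le\gamma\}$ are called \emph{$\gamma$-balls}. We write $Z^\gamma$ and $Z_j^\gamma$ for the images of $Z$ and $Z_j$ under $s\mapsto s^\gamma$. One countable short frame is given by $\Gamma=\{0,c_1,c_2,\ldots\}$, $R=\QQ$ and $G=\bigoplus_mZ^{c_m}$, the remaining structure being forced by the axioms.

\begin{definition}
Assume $f:G\to\FF_2$.
\begin{enumerate}[label=(\roman*)]
\item The \emph{$(\gamma,j)$-block} of $f$ at $x$ is the function $s\mapsto f(x+s^{\gamma})$ on $Z_j$.
\item $f$ is \emph{$(\gamma,j)$-coherent} if the sum of its $(\gamma,j)$-blocks at $x$ and $y$ is a codeword whenever $|x-y|\le\gamma$. It is \emph{coherent} if this holds for all $\gamma$ and $j$.
\item $(\sigma_{\gamma}f)(x)=\sum_{s\in Z_1}f(x+s^{\gamma})$. In particular, $\sigma_0f=f$.
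\end{enumerate}
\end{definition}

The $(\gamma,j)$-coherent functions form a vector space closed under translations and pointwise limits. It contains all functions constant on $\gamma$-balls.

\begin{lemma}\label{lem:phase}
A function $f$ is $(\gamma,j)$-coherent for all $j\le n$ if and only if for every $\gamma$-ball $X$ there is $\kappa\in\FF_2$ such that the $(\gamma,j)$-blocks of $f+\kappa$ at points of $X$ are codewords for all $j\le n$. In this case $\sigma_{\gamma}f=\kappa$ on $X$. Moreover, for $\beta\le\gamma$ the function $\sigma_{\beta}f$ satisfies the same condition with the same $\kappa$.
\end{lemma}

We call $\kappa$ the \emph{phase} of $f$ on $X$.

\begin{proof}
The right-to-left implication is clear. For the other one, let $w$ be the $(\gamma,j)$-block at $x\in X$ and put $\kappa_j(x)=\sum_sw(s)$. For $s\in Z_j$ the block at $x+s^{\gamma}$ is $w(\cdot+s)$, so $w+w(\cdot+s)\in C_j$. Since $|Z_j|$ is odd, summing over $s$ gives $w+\kappa_j(x)\in C_j$. By (C1), $\kappa_j$ is constant on $X$. For $j>1$, summing $f(x+s^\gamma)$ over $s\in Z_1\oplus Z_j$ in two ways gives $\kappa_j=\kappa_1$, and $\kappa_1=\sigma_\gamma f$. Finally, a block of $\sigma_{\beta}f$ at a point of $X$ is a sum of seven blocks of $f$ at points of $X$.
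\end{proof}

For $t\in\TT$ let $\lfloor t\rfloor_m$ be the largest element of $Z_{\le m}\subseteq[0,1)$ not exceeding $t$. Then $\lfloor t+s\rfloor_m=\lfloor t\rfloor_m+s$ in $\TT$ for $s\in Z_{\le m}$. Consider the quantifier-free definable functions
\[
h_m(x)=\theta(\lfloor\pi_m(x)\rfloor_m),\qquad H_n=h_1+\ldots+h_n.
\]
If $\gamma<c_m$, then $h_m$ is constant on $\gamma$-balls. On the other hand, by (F3),
\begin{equation}\label{eq:h}
\text{all $(\gamma,j)$-blocks of $h_m$ are codewords if $\gamma\ge c_m$ and $j\le m$.}
\end{equation}
So $h_m$ is $(\gamma,j)$-coherent for all $\gamma$ and all $j\le m$.

\begin{definition}
A \emph{colouring} of a frame is a function $A:G\to\FF_2$ such that $A+H_n$ is $(\gamma,j)$-coherent for all $\gamma$ and all $j\le n$. Treating $A$ as a predicate, we let $T_0$ be the theory of coloured frames.
\end{definition}

The theory $T_0$ is universal. Fix a non-principal ultrafilter on $\NN$ and let $H_{\infty}$ be the pointwise limit of $(H_n)$ along it. Since $H_m+H_n$ is $(\gamma,j)$-coherent for $j\le n\le m$, the function $H_\infty$ is a colouring of every frame. It is preserved by embeddings of frames. The colourings are exactly the functions $H_{\infty}+f$ with $f$ coherent.

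\subsection{Balanced tuples}

Call a tuple $\bar v=(v_1,\ldots,v_n)$ from $G$ \emph{balanced} if $\sum_tf(v_t)=0$ for every coherent $f$. Such a relation might in principle have only very long derivations from the defining equations. We now rule this out.

\begin{proposition}\label{prop:local-rel}
For each $n$ there is a finite set $\Phi_n$ of quantifier-free formulas in the language of frames with the following property. Assume $(D,A)$ and $(D',A')$ are coloured frames, $\bar v\in G(D)^n$ and $\bar v'\in G(D')^n$ satisfy the same formulas from $\Phi_n$, and $\bar v'$ is balanced. Then $\sum_tA(v_t)=\sum_tA'(v'_t)$.
\end{proposition}

\begin{proof}
Given $\bar v$, define
\begin{gather*}
V_0=\{v_t-v_r:t,r\le n\},\qquad V_{k+1}=\{v-s^{|v|}:v\in V_k,\ s\in Z_{\le n}\},\\
\Delta=\{|v|:v\in V_n\},\qquad W=\{v_1,\ldots,v_n\}+\sum_{\gamma\in\Delta}Z_{\le n}^{\gamma}.
\end{gather*}
The sets $V_k$ increase and $0\in\Delta$. Both $\Delta$ and $W$ are enumerated by finite lists of terms in $\bar v$ which depend only on $n$. Choose $\Phi_n$ so that it decides the values $H_n(v_t)$, the order on $\Delta$, and the relations $x+s^{\gamma}=y$ and $|x-y|\le\gamma$ for $x,y\in W$, $\gamma\in\Delta$, $s\in Z_{\le n}$.

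For $\gamma\in\Delta$ and $j\le n$, the notion of $(\gamma,j)$-coherence makes sense for functions on $W$, and Lemma~\ref{lem:phase} holds for them with the same proof. If $\bar v$ and $\bar v'$ agree on $\Phi_n$, we can transport $A+H_n$ from the set $W$ of $\bar v$ to that of $\bar v'$, preserving these conditions. So it suffices to prove the following.

\begin{claim*}
If $\bar v$ is balanced and $f:W\to\FF_2$ is $(\gamma,j)$-coherent for all $\gamma\in\Delta$ and $j\le n$, then $\sum_tf(v_t)=0$.
\end{claim*}

List $\Delta$ as $0=\gamma_0<\ldots<\gamma_r$ and write
\[
f=\sum_{l<r}(\sigma_{\gamma_l}f+\sigma_{\gamma_{l+1}}f)+\sigma_{\gamma_r}f.
\]
We treat each summand separately. By Lemma~\ref{lem:phase} we may therefore assume that for some $\beta\in\Delta$ the function $f$ is constant on $\beta$-balls, and all its $(\gamma,j)$-blocks with $\beta<\gamma\in\Delta$ and $j\le n$ are codewords.

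Let $U=G_{\beta}\oplus\bigoplus Z_j^{\gamma}$, where the sum ranges over all indices $i=(\gamma,j)$ with $\beta<\gamma\in\Gamma$ and $j\in\NN$. It is direct by (F1) and (F2). Fix a coset $y+U$ and let $X_0=\{t:v_t\in y+U\}$. For $t\in X_0$ let $s_{t,i}\in Z_j$ be the $i$-th coordinate of $v_t-y$. Take a finite set $J$ of indices outside which all these coordinates vanish.

Given codewords $w_i\in C_j$ for $i=(\gamma,j)\in J$, consider the function which is zero outside $y+U$ and takes the value
\[
\prod_{i\in J}w_i(s_i)\cdot\prod_{i=(\gamma,j)\notin J}\theta_j(s_i)
\]
at every point of $y+U$ with coordinates $(s_i)$. It is constant on $\beta$-balls, and all its $(\gamma,j)$-blocks with $\gamma>\beta$ are codewords. So it is coherent. As $\bar v$ is balanced, we get $\sum_{t\in X_0}\prod_{i\in J}w_i(s_{t,i})=0$. This means that
\[
\sum_{t\in X_0}\bigotimes_{i\in J}e(s_{t,i})=0,
\]
where $e(s)\in C_j^*$ is evaluation at $s$. By (C3), the evaluations at any $j+1$ distinct points are linearly independent.

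Split this sum into minimal vanishing subsums and consider one of them, indexed by $X\subseteq X_0$. Let $J_0$ be the set of $i$ for which $s_{t,i}$ is not constant on $X$. By Lemma~\ref{lem:tensor}, we have $|J_0|<n$ and $j\le n$ for all $(\gamma,j)\in J_0$, and
\begin{equation}\label{eq:tensor}
\sum_{t\in X}\bigotimes_{i\in J_0}e(s_{t,i})=0.
\end{equation}
Thus for $t,t'\in X$ the difference $v=v_t-v_{t'}$ has the form $s_1^{\alpha_1}+\ldots+s_k^{\alpha_k}+g$, where $k<n$, $\alpha_1>\ldots>\alpha_k>\beta\ge|g|$ and $s_l\in Z_{\le n}\setminus\{0\}$. Here $\alpha_1=|v|$, $\alpha_2=|v-s_1^{\alpha_1}|$ and so on, hence all $\alpha_l$ lie in $\Delta$. It follows that $\gamma\in\Delta$ for every $(\gamma,j)\in J_0$.

Fix $t_0\in X$. We can now define the function
\[
(s_i)_{i\in J_0}\longmapsto f\Big(v_{t_0}+\sum_{i=(\gamma,j)\in J_0}(s_i-s_{t_0,i})^{\gamma}\Big).
\]
It is a codeword in each variable, so it belongs to the tensor product of the corresponding codes. For $t\in X$ its value at $(s_{t,i})$ is $f(v_t)$, because $f$ is constant on $\beta$-balls. By (\ref{eq:tensor}), $\sum_{t\in X}f(v_t)=0$. Summing over all $X$ and all cosets of $U$ proves the claim.
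\end{proof}

\subsection{Two ways to extend a frame}

Assume $B$ is a frame. In this subsection $G_\gamma$ always refers to $B$.

\paragraph{Adding a value.} Given $\beta\in\Gamma(B)$, insert a new element $\gamma$ immediately above $\beta$ and extend the group to $G(B)\oplus Z^{\gamma}$. Put $|b+s^{\gamma}|=\max(|b|,\gamma)$ for $s\ne0$. Let $\pi_m(s^{\gamma})$ be $s$ if $c_m\le\beta$, and $0$ otherwise. We obtain a frame extending $B$.

\begin{lemma}\label{lem:value}
Every coherent function $f$ on $G(B)$ has a coherent extension to this frame, given by
\[
\tilde f(b+s^{\gamma})=\begin{cases}f(b)&\text{if }\theta(s)=1,\\ \sigma_{\beta}f(b)&\text{if }\theta(s)=0.\end{cases}
\]
\end{lemma}

\begin{proof}
We check the condition of Lemma~\ref{lem:phase} on each $\alpha$-ball. If $\alpha\le\beta$, then $\tilde f$ is a translate of $f$ or a constant there. If $\alpha=\gamma$, then $\sigma_{\beta}f(b)$ is a constant $\kappa$ there, and $\tilde f(b+s^\gamma)+\kappa=\theta(s)(f(b)+\kappa)$, so the blocks of $\tilde f+\kappa$ are codewords. If $\alpha>\gamma$, then the block of $\tilde f$ at $b+s^{\gamma}$ is the block of $f$ or of $\sigma_{\beta}f$ at $b$, and these two functions have the same phases.
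\end{proof}

\paragraph{Adding a group element.} Take $\beta_1<\ldots<\beta_r$ in $\Gamma(B)$ and positive integers $k_1,\ldots,k_r$ with $k_{l+1}\mid k_l$ and $k_r=1$. Take also $b_1,\ldots,b_r\in G(B)$ and $t_1,t_2,\ldots\in\TT(B)$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item $|b_l-(k_l/k_{l+1})b_{l+1}|\le\beta_{l+1}$ for $l<r$;
\item $k_lt_m=\pi_m(b_l)$ whenever $\beta_l<c_m$.
\end{enumerate}
If (P1) holds, then for each $m$ some $t_m$ satisfies (P2). Indeed, $\TT$ is divisible, and the equation for the largest $l$ with $\beta_l<c_m$ implies the others.

In the group $G(B)\oplus\ZZ x$ put $z_l=k_lx-b_l$ and $\tilde G_{\gamma}=G_{\gamma}+\sum_{\beta_l\le\gamma}\ZZ z_l$. By (P1) only the last $z_l$ is needed in this sum, so $\tilde G_{\gamma}\cap G(B)=G_{\gamma}$. Let $|y|$ be the least $\gamma$ with $y\in\tilde G_{\gamma}$. This extends the norm of $B$, and for $k\ne0$,
\begin{equation}\label{eq:norm}
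|kx+b|=\min_{l:\ k_l\mid k}\ \max\big(\beta_l,\ |b+(k/k_l)b_l|\big).
\end{equation}
Put $\pi_m(x)=t_m$. By (P2), $\pi_m$ vanishes on $\tilde G_{\gamma}$ for $\gamma<c_m$. After dividing the group by $\tilde G_0$ we get a frame extending $B$, with the same sorts $\Gamma$ and $R$.

Every element $y$ of the new group has a nearest point $b_y$ in $G(B)$, at some distance $\beta_y$. For $y=kx+b$ with $k\ne 0$, formula (\ref{eq:norm}) shows that we can take
\begin{equation}\label{eq:near}
\beta_y=\beta_l,\qquad b_y=b+(k/k_l)b_l,\qquad\text{where $l$ is least with $k_l\mid k$.}
\end{equation}
For $k=0$ we have $\beta_y=0$ and $b_y=b$.

\begin{lemma}\label{lem:element}
Every coherent function $f$ on $G(B)$ has a coherent extension to this frame, given by $\tilde f(y)=\sigma_{\beta_y}f(b_y)$.
\end{lemma}

\begin{proof}
The value does not depend on the choice of the nearest point, since $\sigma_{\beta}f$ is constant on $\beta$-balls. Let $X$ be a $\gamma$-ball. If $X$ misses $G(B)$, then all its elements have the same distance and the same nearest points, so $\tilde f$ is constant on $X$. Otherwise, for $y\in X$ we have $\beta_y\le\gamma$ and $b_y\in X$. The $(\gamma,j)$-block of $\tilde f$ at $y$ is then the block of $\sigma_{\beta_y}f$ at $b_y$. By Lemma~\ref{lem:phase}, adding to it the phase of $f$ on $X\cap G(B)$ gives a codeword.
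\end{proof}

Both constructions preserve shortness. By the two lemmas, every colouring of $B$ extends to a colouring of the new frame.

\subsection{Quantifier elimination}

\begin{definition}
A pair of quantifier-free formulas $\psi(\bar y)$, $\varphi(x,\bar y)$ is \emph{solvable} if the following holds. Whenever $B'\models T_0$ and $B'\models\psi(\bar b')$, the formula $\varphi(x,\bar b')$ has a solution in some extension $D'\models T_0$ of $B'$, and $D'$ can be taken short if $B'$ is short.
\end{definition}

Starting from a countable short coloured frame and taking the union of a chain, we obtain a countable short $M\models T_0$ which satisfies $\forall\bar y\,(\psi\to\exists x\,\varphi)$ for all solvable pairs. We fix this $M$ and put $T=\operatorname{Th}(M)$.

\begin{theorem}\label{thm:qe}
Assume $N\models T$.
\begin{enumerate}[label=(\roman*)]
\item If $B\subseteq D$ are coloured frames and $N$ is $|D|^+$-saturated, then every embedding of $B$ into $N$ extends to $D$. Consequently, $T$ has quantifier elimination.
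\item $\Gamma(N)$ has no largest element. For any $t_1,\ldots,t_m\in\TT(N)$ there is $g\in G(N)$ with $|g|\le c_m$ and $\pi_i(g)=t_i$ for $i\le m$.
\end{enumerate}
\end{theorem}

Call an extension $B\subseteq D$ of coloured frames \emph{simple} if $D$ is generated over $B$ by one element $x$, and in case $x\in G(D)$ we also have $\Gamma(D)=\Gamma(B)$ and $R(D)=R(B)$. Every extension is the union of a continuous chain of simple ones: first add the elements of $R$, then those of $\Gamma$, and then those of $G$. The theorem rests on the following lemma.

\begin{lemma}\label{lem:solv}
Assume $B\subseteq D$ is a simple extension generated by $x$, and $D\models\varphi(x,\bar b)$, where $\varphi$ is quantifier-free and $\bar b$ is from $B$. After enlarging $\bar b$ within $B$, there is a formula $\psi$ true of $\bar b$ such that the pair $\psi,\varphi$ is solvable.
\end{lemma}

\begin{proof}
We will freely add finitely many elements of $B$ to $\bar b$, and finitely many quantifier-free facts about them to $\psi$. The case $x\in B$ is trivial. If $x\in R(D)$, then $x$ occurs only in atomic formulas of the sort $R$, so we can use quantifier elimination in ordered $\QQ$-vector spaces and take $D'=B'$.

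In the other two cases we will construct, from any $B'\models T_0$ with $B'\models\psi(\bar b')$, a frame $D'\supseteq B'$ and an element $x'\in D'$ by one of the two methods above. A prime on a term denotes its value at $(x',\bar b')$. Let $Q$ be the set of $G$-valued terms in $\varphi$. For $y\in Q$ we will choose $b_y\in G(B)$ and $\beta_y\in\Gamma(B)$. For non-empty $X\subseteq Q$ let $\bar v_X$ be the tuple of length $8|X|$ consisting of the terms
\[
y\quad\text{and}\quad b_y+s^{\beta_y}\qquad(y\in X,\ s\in Z_1).
\]
Let $\chi$ be the conjunction of the atomic subformulas of $\varphi$ not involving $A$ and of all formulas in the sets $\Phi_{8|X|}(\bar v_X)$, each negated if it fails in $D$. We will arrange that:
\begin{enumerate}[label=(\alph*)]
\item $D'\models\chi(x',\bar b')$;
\item every coherent $f$ on $G(B')$ has a coherent extension $\tilde f$ to $G(D')$ with $\tilde f(y')=\sigma_{\beta_y'}f(b_y')$ for all $y\in Q$.
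\end{enumerate}

Let us first see that this suffices. Record the values $A(b_y+s^{\beta_y})$ in $\psi$. By (b), the colouring of $B'$ extends to a colouring $A'$ of $D'$. Let $\cK$ be the space of coherent functions on $G(D')$ vanishing on $G(B')$. Suppose that a non-empty $X\subseteq Q$ satisfies $\sum_{y\in X}f(y')=0$ for all $f\in\cK$. An arbitrary coherent function on $G(D')$ differs by an element of $\cK$ from the extension, given by (b), of its own restriction. Hence $\bar v_X'$ is balanced. By (a), Proposition~\ref{prop:local-rel} and the choice of $\psi$, we get $\sum_{y\in X}A(y)=\sum_{y\in X}A'(y')$.

Thus every linear functional on $\FF_2^Q$ which annihilates the image of $\cK$ also annihilates $(A(y)+A'(y'))_{y\in Q}$. So there is $f\in\cK$ with $(A'+f)(y')=A(y)$ for all $y\in Q$. With the colouring $A'+f$, the frame $D'$ satisfies $\varphi(x',\bar b')$.

\medskip\noindent
\emph{Case 1: $x=\gamma\in\Gamma(D)\setminus\Gamma(B)$.} Here $\Gamma(D)=\Gamma(B)\cup\{\gamma\}$ and $G(D)=G(B)\oplus Z^{\gamma}$. Write $y=b_y+s_y^{\gamma}$ for $y\in Q$. Put $\beta_y=0$ if $\theta(s_y)=1$, and $\beta_y=\beta$ otherwise, where $\beta\in\Gamma(B)$ is an element below $\gamma$ still to be chosen.

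Call \emph{relevant} the $\Gamma$-valued subterms of $\varphi$ and $\chi$, the constant $0$, and the constants $c_m$ such that $\pi_m$ occurs in $\varphi$ or $\chi$. This is a fixed finite list of terms in which $\beta$ appears as a parameter. By induction on terms, changing this parameter from $0$ to $\beta$ changes a $G$-valued term by an element of norm at most $\beta$, and changes a $\Gamma$-valued term only if its old and new values are both at most $\beta$. Let $\beta$ be the largest value below $\gamma$ taken by a relevant term when the parameter is $0$. With this choice no relevant term has a value strictly between $\beta$ and $\gamma$.

Obtain $D'$ by adding a value $x'$ immediately above $\beta'$. The truth value of $\chi$, and the decompositions $y=b_y+s_y^\gamma$, are determined by finitely many quantifier-free facts about $B$ and by the position of $\gamma$ among the relevant values. In both $D$ and $D'$ this position is found by comparing these values with $\beta$, respectively $\beta'$. So a suitable $\psi$ ensures (a), and Lemma~\ref{lem:value} gives (b).

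\medskip\noindent
\emph{Case 2: $x\in G(D)$.} We first reduce to the case where $D$ comes from our second construction. All terms of the sorts $\Gamma$ and $R$ have values in $B$. So $\varphi$ follows, modulo $T_0$, from quantifier-free facts about $B$ and finitely many conditions true in $D$ of the form
\[
|y_i|=\alpha_i,\qquad A(y_i)=\varepsilon_i,\qquad\pi_m(x)=t_m,
\]
where $y_i=n_ix+a_i$, $n_i\ne0$ and $a_i,\alpha_i,t_m$ lie in $B$. We may assume that $x$ is one of the $y_i$. List the $\alpha_i$ as $\beta_1<\ldots<\beta_r$. Let $k_l=\gcd\{n_i:\alpha_i\le\beta_l\}$ and let $k_lx-b_l$ be an integer combination of the corresponding $y_i$. Put $t_m=\pi_m(x)$ for all $m$. Then $|k_lx-b_l|\le\beta_l$ in $D$, which implies (P1) and (P2).

Let $D_1$ be the frame obtained by adding a group element to $B$ with these data. The natural homomorphism $G(D_1)\to G(D)$ fixes $G(B)$, preserves every $\pi_m$ and does not increase norms. So $A$ pulls back to a colouring of $D_1$. If $\alpha_i=\beta_l$, then $y_i-(n_i/k_l)z_l$ is an element of $G(B)$ of norm at most $\beta_l$, as we see in $D$. Hence $|y_i|\le\alpha_i$ in $D_1$, and the reverse inequality follows from the homomorphism. Therefore $\varphi(x,\bar b)$ holds in $D_1$, and we may assume $D=D_1$.

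Now choose $b_y$ and $\beta_y$ as in (\ref{eq:near}), and form $\chi$. Record in $\psi$ the order of the $\beta_l$, condition (P1), and condition (P2) for those $m$ for which $\pi_m$ occurs in $\chi$. For the other $m$ choose any $t_m'\in\TT(B')$ satisfying (P2). Obtain $D'$ by adding a group element $x'$ to $B'$ with the primed data. By (\ref{eq:norm}) and induction on terms, the truth value of $\chi$ and the expressions of the terms in $Q$ as $kx+b$ are determined by finitely many quantifier-free facts about $B$. Recording them in $\psi$ ensures (a), and Lemma~\ref{lem:element} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
(i) We may assume that the extension is simple, generated by $x$. By Lemma~\ref{lem:solv}, the quantifier-free type of $x$ over $B$ is finitely satisfiable in $N$, so it is realized there. Quantifier elimination follows by the usual embedding criterion.

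(ii) The order $\Gamma(M)$ has no largest element, since $M$ is short. For the second statement, add a group element with $r=1$, $\beta_1=c_m$, $b_1=0$ and $t_i=0$ for $i>m$. This shows that the corresponding pair of formulas is solvable.
\end{proof}

\section{The Ellis group in different models}

The Ellis group of a model of $T$ is governed by whether the constants $c_m$ are cofinal.

\begin{theorem}\label{thm:dich}
Assume $N\models T$.
\begin{enumerate}[label=(\roman*)]
\item If $N$ is long, then $\cE(N)\cong(\RR/\ZZ)^{\NN}$.
\item If $N$ is short, then $\cE(N)$ is non-abelian and has at least $2^{\fc}$ elements.
\end{enumerate}
\end{theorem}

Until the end of its proof we fix $N\models T$ and a monster model $\fC\succ N$, and write $G$ for $G(N)$. Let $\cA$ be the algebra of externally definable subsets of $G$, let $I$ be a minimal left ideal of $S(\cA)$, and let $u\in I$ be an idempotent.

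\subsection{The image algebra}

Let $\cT\le\cA$ consist of the preimages under the maps $(\pi_1,\ldots,\pi_m)$, $m\in\NN$, of the subsets of $\TT^m$ externally definable in the ordered vector space $R(N)$. For $k\in\ZZ\setminus\{0\}$ and $a\in G(\fC)$ define $f_{k,a}\in\cA$ by
\[
f_{k,a}(g)=A(kg+a).
\]

\begin{lemma}\label{lem:image}
$\Im d_u$ is contained in the Boolean algebra generated by $\cT$ and the functions $f_{k,a}$.
\end{lemma}

\begin{proof}
By quantifier elimination it suffices to consider a set defined by an atomic formula $\varphi(x)$ with parameters $\bar e$ from $\fC$. Let $\xi$ realize the type over $N\bar e$ determined by $u$. The image of our set under $d_u$ is $\{g\in G:\fC\models\varphi(g+\xi)\}$.

We show by induction on terms over $\bar e$ that each $G$-valued term satisfies $t(g+\xi)=kg+t(\xi)$ for some $k\in\ZZ$ and all $g\in G$, while each $\Gamma$-valued term is constant on $G+\xi$. The only non-trivial step is the passage from $t$ to $|t|$ when $k\ne0$. Suppose $|t(\xi)|\le\gamma$ for some $\gamma\in\Gamma(N)$. Then
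\[
d_u\{g:|t(g)|\le\gamma\}=\{g:|kg|\le\gamma\}.
\]
This subgroup has finite index by Fact~\ref{fact:d}. But it meets $Z_j^{\alpha}$ trivially for all $\alpha>\gamma$ and $j\ge|k|$, a contradiction. So $|t(\xi)|$ is above $\Gamma(N)$, and $|kg+t(\xi)|=|t(\xi)|$ for all $g\in G$.

An equation in the sort $G$ can be written as $|t|=0$. Hence such equations and the atomic formulas of the sort $\Gamma$ yield $\varnothing$ or $G$. Atomic formulas of the sort $R$ yield sets in $\cT$. Finally, $A(t)$ yields a constant or $f_{k,t(\xi)}$.
\end{proof}

Define $\rho:S(\cA)\to(\RR/\ZZ)^{\NN}$ by $\rho(p)_m=\lim_{g\to p}\st(\pi_m(g))$.

\begin{lemma}\label{lem:rho}
The map $\rho$ restricts to an epimorphism $uI\to(\RR/\ZZ)^{\NN}$. If $p$ is in its kernel, then $p\cap\cT=u\cap\cT$.
\end{lemma}

\begin{proof}
The map $\rho$ is a continuous semigroup homomorphism. Its image is dense by Theorem~\ref{thm:qe}(ii), so it is onto. Also $\rho(u*p*u)=\rho(p)$, which gives the first statement. The surjection $(\pi_1,\ldots,\pi_m)$ induces a semigroup epimorphism $S(\cA)\to S_{\ext,\TT^m}(R(N))$, which maps $uI$ onto an ideal group. By Fact~\ref{fact:torus}, $p$ and $u$ have the same image there.
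\end{proof}

\begin{lemma}\label{lem:const}
Assume $f:G\to\FF_2$ is coherent, $k\ne0$ and $q\in I$. If for every $v\in G$ the function $g\mapsto f(v+kg)$ belongs to $\Im d_q$, then $f$ is constant.
\end{lemma}

\begin{proof}
Suppose $f(v)\ne f(v')$. The set $Y=\{g:f(v+kg)\ne f(v'+kg)\}$ is non-empty and belongs to $\Im d_q$, so it is generic. Take a finite $E\subseteq G$ all of whose translates meet $Y$, and put $F=\{v,v'\}+kE$. Choose $\gamma$ with $F\subseteq G_{\gamma}$, and $j\ge|k|$ such that $F$ has at most $j$ elements. Let $\kappa$ be the phase of $f$ on $G_{\gamma}$. By (C2), the $(\gamma,j)$-blocks of $f+\kappa$ at the points of $F$ have a common zero. We can write it as $ks$ with $s\in Z_j$. Then $f$ is constant on $F+ks^{\gamma}$, so $E+s^{\gamma}$ misses $Y$, a contradiction.
\end{proof}

\subsection{Long models}

\begin{proof}[Proof of Theorem~\ref{thm:dich}(i)]
By Lemma~\ref{lem:rho}, it suffices to show that any $p\in uI$ with $\rho(p)=0$ equals $u$. Fix $k\ne0$ and $a\in G(\fC)$. For $q\in I$ define $A_q:G\to\FF_2$ by
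\[
A_q(v)=\lim_{g\to q}A(v+kg+a).
\]
The function $g\mapsto A_q(v+kg)$ is $d_qf_{k,v+a}$, so it belongs to $\Im d_q$.

First we show that $A_p+A_u$ is constant. For each $j$ and $v$ the function $g\mapsto H_j(v+kg+a)$ belongs to $\cT$, so it has the same limit along $p$ and along $u$. Hence $A_p+A_u$ is a sum of two pointwise limits of the functions $v\mapsto(A+H_j)(v+kg+a)$, which are $(\gamma,j)$-coherent for every $\gamma$. As $j$ is arbitrary, $A_p+A_u$ is coherent. Since $\Im d_p\subseteq\Im d_u$, it is constant by Lemma~\ref{lem:const}.

Now choose $\gamma\in\Gamma(N)$ above all $c_m$. By (\ref{eq:h}) and (C1), $\sigma_{\gamma}h_m=0$ on $G(\fC)$ for every $m$. Hence $\sigma_{\gamma}H_{\infty}=0$, and so $\sigma_{\gamma}A=\sigma_{\gamma}(A+H_{\infty})$ is coherent on $G(\fC)$. It follows that $\sigma_{\gamma}A_q$ is coherent on $G$ for every $q\in I$. By Lemma~\ref{lem:const} it is a constant, namely
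\[
\kappa(q)=\lim_{g\to q}\sigma_{\gamma}A(kg+a).
\]
The function $\kappa:I\to\FF_2$ is continuous. It is also $G$-invariant, because $\kappa(g+q)=\sigma_{\gamma}A_q(kg)=\kappa(q)$. As $I$ is a minimal flow, $\kappa$ is constant. Therefore
\[
A_p+A_u=\sigma_{\gamma}(A_p+A_u)=\kappa(p)+\kappa(u)=0.
\]

We have shown that $d_p$ and $d_u$ agree on every $f_{k,a}$. By Lemma~\ref{lem:rho} they agree on $\cT$, so by Lemma~\ref{lem:image} they agree on $\Im d_u$. Thus $d_p=d_p\circ d_u=d_u\circ d_u=d_u$, and $p=u$.
\end{proof}

\subsection{Short models}

\begin{lemma}\label{lem:morse}
For any sequence $(t_m)$ in $\TT(N)$ there is $a\in G(\fC)$ such that $\pi_m(a)=t_m$ for all $m$ and $A(g+a)=H_{\infty}(g+a)$ for all $g\in G$.
\end{lemma}

\begin{proof}
Add a largest element $\gamma$ to $\Gamma(N)$ and extend the group to $G\oplus Z^{\gamma}\oplus\ZZ a$. Give norm $\gamma$ to all elements outside $G$, and put $\pi_m(s^{\gamma})=s$ and $\pi_m(a)=t_m$. This is a frame. Extend the coherent function $f=A+H_{\infty}$ from $G$ by putting $f(g+s^{\gamma})=\theta(s)f(g)$, and $f=0$ outside $G\oplus Z^{\gamma}$. On each coset of $G$ the extension is zero or a translate of the original function, and all its $(\gamma,j)$-blocks are codewords. So it is coherent. Colour the frame by $H_{\infty}+f$ and embed it into $\fC$ over $N$ using Theorem~\ref{thm:qe}(i).
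\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}(ii)]
By Theorem~\ref{thm:qe}(ii) and (F3), there are $g_m\in G$ with $\pi_m(g_m)=\frac17$ and $\pi_i(g_m)=0$ for $i\ne m$. Write $\partial_mf(g)=f(g+g_m)+f(g)$. The operator $\partial_m$ commutes with every $d_p$. Put $\zeta_m=\lim_{x\to u}\lfloor\pi_m(x)\rfloor_m\in Z_{\le m}$, and for $t\in\TT(N)$ let
\[
e_m(t)=\theta(\lfloor t+\tfrac17\rfloor_m)+\theta(\lfloor t\rfloor_m),\qquad
\tau_m(t)=\lim_{x\to u}e_m(t+\pi_m(x)-\zeta_m).
\]
By the choice of $\theta_1$, we have $\tau_m(0)=0$ and $\tau_m(\frac17)=1$.

For $X\subseteq\NN$ let $\varepsilon_m^X$ be $\frac17$ if $m\in X$, and $0$ otherwise. Say that $F\in\Im d_u$ has \emph{pattern} $X$ if
\[
\partial_mF(g)=\tau_m(\pi_m(g)+\varepsilon^X_m)\qquad\text{for all $m\in\NN$ and $g\in G$.}
\]
Every pattern occurs. Indeed, apply Lemma~\ref{lem:morse} with $t_m=\varepsilon_m^X-\zeta_m$. Translation by $g_m$ affects only the summand $h_m$ of $H_n$, so $\partial_mf_{1,a}(g)=e_m(\pi_m(g)+t_m)$. Hence $d_uf_{1,a}$ has pattern $X$.

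For a non-principal ultrafilter $\cV$ on $\NN$ let
\[
p_{\cV}=u*\Big(\lim_{m\to\cV}g_m\Big)*u\in uI,
\]
where elements of $G$ are identified with principal ultrafilters. Assume $F$ has pattern $X$. Since $N$ is short, for each $g\in G$ we have $\pi_m(g)=0$ for all large $m$. For such $m$, $F(g+g_m)$ differs from $F(g)$ exactly when $m\in X$. As $d_uF=F$, we get
\begin{equation}\label{eq:flip}
d_{p_{\cV}}F=\begin{cases}F+1&\text{if }X\in\cV,\\F&\text{if }X\notin\cV.\end{cases}
\end{equation}
So the $2^{\fc}$ elements $p_{\cV}$ are pairwise distinct.

Finally, fix $\cV$, let $q_0=\lim_{m\to\cV}(g_1+\ldots+g_m)$ and put $q=u*q_0*u$. Take $F$ with pattern $\varnothing$. Then $\partial_md_{q_0}F(g)=\tau_m(\pi_m(g)+\frac17)$. This function of $g$ belongs to $\Im d_u$, because the pattern $\NN$ occurs, so it is fixed by $d_u$. Hence $d_qF$ has pattern $\NN$. By (\ref{eq:flip}),
\[
d_{p_{\cV}*q}F=d_qF+1\qquad\text{and}\qquad d_{q*p_{\cV}}F=d_qF.
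\]
Thus $p_{\cV}$ and $q$ do not commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model $M$ is short. It is also countable, so $|S_{\ext,G}(M)|\le2^{\fc}$. Every $\aleph_0$-saturated model is long. So (i) and (ii) follow from Theorem~\ref{thm:dich}. Now expand $M$ by all its externally definable sets, take an $\aleph_0$-saturated elementary extension, and let $N$ be its reduct to the original language. Then $M\prec^*N$; see \cite[Section 1]{MN22}.
\end{proof}

\subsection{Variants}

\begin{corollary}\label{cor:incomp}
There are a definable abelian group and models $M\prec^*N$ such that neither of $\cE(M)$, $\cE(N)$ is a subquotient of the other.
\end{corollary}

\begin{proof}
Consider two infinite $\FF_2$-vector spaces $V,V'$ with a non-degenerate pairing $V\times V'\to\FF_2$. Their theory has quantifier elimination. In any model, the externally definable subsets of $V$ are the Boolean combinations of singletons and arbitrary hyperplanes. The non-principal ultrafilters form a minimal ideal, which is isomorphic to the profinite completion of $V$. So the Ellis group is abelian and has at least $|V|$ elements.

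Take the disjoint union of a countable such structure with the model from Theorem~\ref{thm:main}, and consider the group $G\times V$. Its externally definable subsets are finite unions of rectangles, so its Ellis group is the product of the two Ellis groups. Over the countable model it is non-abelian of cardinality $2^{\fc}$. Over a sufficiently saturated $*$-elementary extension it is abelian of larger cardinality.
\end{proof}

Malinowski \cite[Section 4]{Mal24} also studies a local version of the problem. An algebra $\cA$ of subsets of a group $G$, closed under left translation, is compared with the algebra $\cA^*$ generated by the left translates of the sets $A^*$, $A\in\cA$, in an elementary extension $G^*$ of $(G,\cdot,A)_{A\in\cA}$. Here the collapse can be total.

\begin{proposition}\label{prop:local}
For every finite group $K$ there are a countable group $G$ and an algebra $\cA$ as above such that the Ellis group of $S(\cA)$ is $K$, while for every non-principal ultrapower $G^*$ over $\NN$ the Ellis group of $S(\cA^*)$ is trivial.
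\end{proposition}

\begin{proof}
Take sets $D_n$ of size $2^n|K|$ and surjections $\lambda_n:D_n\to K$ equal to the identity outside at most $|K|$ points. Let $Y=\prod_nD_n$ with the uniform product measure. The group $G=\bigcup_nG_n$, where $G_n=\operatorname{Sym}(D_1\times\ldots\times D_n)$, acts on $Y$. On $X=Y\times K$ put
\[
\varphi_n(y,k)=\lambda_n(y_n)\cdots\lambda_1(y_1)k.
\]
Lift the action to $X$ by requiring that $G_n$ preserve $\varphi_n$. These lifts are compatible and commute with right multiplication by $K$. The flow $X$ is minimal, since the $\lambda_n$ are onto. Any finite subset of $Y$ can be moved into any non-empty open set, so some element of the Ellis semigroup of $X$ maps $X$ onto one fibre $\{y_0\}\times K$. The same then holds for an idempotent $u$ in a minimal ideal $I$. The group $uI$ acts on this fibre faithfully and transitively, commuting with $K$. Hence $uI\cong K$. Let $\cA$ be the pullback of the clopen algebra of $X$ under an orbit map, so that $S(\cA)\cong X$.

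Let $Y^*$ and $X^*=Y^*\times K$ be the Stone spaces of the ultrapowers of the two clopen algebras. The flow $S(\cA^*)$ is a factor of $X^*$, so it suffices to treat $X^*$. Let $Y_0\subseteq Y^*$ be the non-empty subflow of ultrafilters containing no set of infinitesimal measure, and fix $y_0\in Y_0$. For every real $\varepsilon>0$, a finite subset of $Y^*$ is contained in a clopen set of measure less than $\varepsilon$. So $G^*$ can move it into any neighbourhood of $y_0$. As before, some ideal group acts faithfully on $\{y_0\}\times K$.

For $m>n$ the functions $\varphi_m$ and $\varphi_n$ differ only above a subset of $Y$ of measure at most $2^{-n}$. Hence for any $g\in G$ the functions $\varphi_n\circ g$ and $\varphi_n$ differ only above a set of measure at most $2^{1-n}$. The ultraproduct of the $\varphi_n$ therefore gives a continuous function $X^*\to K$ which is $G^*$-invariant on $Y_0\times K$. It is injective on $\{y_0\}\times K$, so the ideal group is trivial.
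\end{proof}

Our examples leave two cases undecided. The model $M$ in Theorem~\ref{thm:main} is not saturated, and Proposition~\ref{prop:local} does not concern all externally definable sets.

\begin{question}
Assume $M\prec^*N$. Must $\cE(M)$ be a subquotient of $\cE(N)$ if $M$ is sufficiently saturated? Can $\cE(N)$ be trivial when $\cE(M)$ is not?
\end{question}

\end{document}
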